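# SILENT DETECTORS AND THE ROTATING VACUUM

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine which motions of a particle detector admit a state of the massless scalar field in which the detector is never excited. In Minkowski space the only such motions are inertial motion and, provided the state is not required to exist beyond the horizon, uniform linear acceleration. There is therefore no rotating vacuum, whether the rotation is rigid, differential or time-dependent. We also show that in static axisymmetric spacetimes no state gives a ring of rotating detectors a lower excitation rate than the ground state does, and we obtain an exact response threshold valid for all states.

PACS: 04.62.+v

## 1. INTRODUCTION

Whether space appears empty depends on the motion of the observer. A uniformly accelerated detector finds the Minkowski vacuum warm [1,2]. There is, however, another state, the Fulling vacuum [3], in which that detector registers nothing. It is natural to ask whether other observers also have vacua of their own.

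Rotation is the obvious test case, and one of experimental interest [4]. Davies, Dray and Manogue [5] showed that a detector circling with angular velocity $\Omega$ inside a reflecting cylinder of radius $a$ is not excited by the ground state unless $\Omega a>1$. They found similar thresholds in two compact geometries. They then asked whether, in unbounded space, some other state might leave a space-filling family of rotating detectors unexcited. Such a state might lie outside the usual Fock space, and the rotation might be differential.

Here we answer this question in the negative, and classify all the motions for which such a state exists. Since the state is unknown, we use only the field commutator, which is the same in every state, and the positivity of probabilities. These suffice to show that a detector can be silenced at all energy gaps only if a scalar charge on its worldline would feel no radiation reaction. They also show that the light cylinder threshold of [5] cannot be raised by any choice of state.

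Section 2 reviews earlier work and gives the classification. In Section 3 we find which gaps of a single rotating detector can be silenced. Section 4 gives a sharp lower bound on the excitation rate of a ring of detectors, and Section 5 applies it to bounded and compact spaces. Section 6 discusses the meaning and limits of the results. We set $\hbar=c=1$, use signature $(+---)$, and consider a free, real, massless scalar field in four dimensions.

## 2. ARBITRARY MOTION IN MINKOWSKI SPACE

We begin with what is known. Quantization in rigidly rotating coordinates reproduces the Minkowski vacuum, in which a rotating detector does respond [6]. Indeed, in that state every noninertial motion alters the detector's transition rate [7]. A vacuum adapted to the Trocheris–Takeno law of differential rotation was proposed in [8], but it too excites a co-rotating detector. Natzuka Junior, Zarro and Soares [9] have recently shown that neither the rigid nor the Trocheris–Takeno time evolution selects a global ground state, while emphasizing that this does not exclude other states. These results concern particular states or particular quantization rules. We shall leave both the state and the motion free.

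Let $\gamma(\tau)$ be a smooth timelike worldline, defined for all proper times, with four-velocity $u$. Write

$$\phi_\gamma(f)=\int f(\tau)\,\phi(\gamma(\tau))\,d\tau,\qquad \phi(\zeta)=\int\zeta(x)\,\phi(x)\,d^4x$$

for smooth $f$ and $\zeta$ of compact support. We represent a state by a vector $\Psi$, purifying it if it is mixed.

Call the state *admissible* on an open region $U\supset\gamma$ if two conditions hold. First, the vectors $\phi_\gamma(f)\Psi$ and $\phi(\zeta)\Psi$, with $\zeta$ supported in $U$, have finite norm and depend continuously on the test functions. Second, the commutators have the values they take in the full spacetime. Every Hadamard state is admissible, since its Wightman function $G^+$ can be restricted to a timelike curve and remains positive there [10]. We do not assume that the state is stationary, Gaussian or in the Minkowski Fock space.

Fix a real, smooth, compactly supported switching function with $\chi(0)=1$ and $\int\chi^2=1$, and put $\chi_T(\tau)=\chi(\tau/T)$. To leading order, the excitation probability of a DeWitt detector [2] with gap $E>0$ is proportional to

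$$\mathcal F_T(E)=\big\|\phi_\gamma(\chi_Te^{iE\tau})\Psi\big\|^2 . \tag{1}$$

Let $\mathcal F(E)=\limsup_{T\to\infty}\mathcal F_T(E)$. The detector is *silent* at the gap $E$ if $\mathcal F(E)=0$.

If the state is stationary along $\gamma$, then $G^+=\frac1{2\pi}\int e^{iE'(\tau-\tau')}\mu(dE')$ there, where $\mu$ is a positive measure of polynomial growth. In that case

$$\mathcal F_T(E)=\frac1{2\pi}\int|\hat\chi_T(E-E')|^2\,\mu(dE'),\qquad \hat\chi_T(E)=\int\chi_Te^{iE\tau}d\tau . \tag{2}$$

The rate $\mathcal F_T/T$ then tends weakly to $\mu$, and the detector is silent at every gap outside the support of $\mu$. Thus the Minkowski vacuum silences inertial detectors at all gaps, and the Fulling vacuum does the same for the Rindler detectors of its wedge.

We now compute the commutators. For an event $x$ off the worldline, let $\gamma(\tau_-)$ and $\gamma(\tau_+)$ lie on the past and future light cones of $x$, and set $\rho_\pm=|(x-\gamma(\tau_\pm))\cdot u(\tau_\pm)|$. Integrating

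$$[\phi(x),\phi(x')]=-\frac{i}{2\pi}\,{\rm sgn}(t-t')\,\delta\big((x-x')^2\big)$$

along $\gamma$ gives

$$[\phi(x),\phi_\gamma(f)]=-i\,\psi[f](x),\qquad \psi[f]=\frac{f(\tau_-)}{4\pi\rho_-}-\frac{f(\tau_+)}{4\pi\rho_+}. \tag{3}$$

A term is omitted if the corresponding intersection does not exist. The function $\psi[f]$ is the retarded minus advanced field of a scalar charge $f(\tau)$ moving along $\gamma$.

We need its behaviour near the worldline, which follows from a scalar version of Dirac's calculation [11]. Put $x=\gamma(\tau)+\epsilon n$, with $n\cdot u=0$ and $n\cdot n=-1$. Taylor expansion gives

$$\epsilon^{-2}\big(x-\gamma(\tau+\epsilon\sigma)\big)^2=Q(\sigma)+b\,\sigma^3+O(\epsilon^3), \tag{4}$$

where

$$Q(\sigma)=-1+(1-\epsilon\,n\cdot\dot u)\,\sigma^2-\tfrac1{12}\epsilon^2(\dot u\cdot\dot u)\,\sigma^4,\qquad b=-\tfrac13\epsilon^2\,n\cdot\ddot u ,$$

and the derivative of the remainder with respect to $\sigma$ is also $O(\epsilon^3)$.

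The even function $Q$ has roots $\pm\sigma_0$, with $\sigma_0=1+O(\epsilon)$, $Q'(\sigma_0)=2+O(\epsilon)$ and $Q''(\sigma_0)=2+O(\epsilon)$. The cubic term moves both roots by $-b/2+O(\epsilon^3)$. Differentiating (4) at the new roots gives $2\rho_\pm=\epsilon\,[Q'(\sigma_0)\pm2b+O(\epsilon^3)]$. For a constant unit charge we therefore have

$$\psi[1](x)=-\frac{\epsilon}{6\pi}\,n\cdot\ddot u+O(\epsilon^2). \tag{5}$$

The coefficient is proportional to the radiation reaction force. The same expansion gives $\psi[f]\to-\dot f/2\pi$ as $\epsilon\to0$, so that on any worldline (cf. [7])

$$[\phi_\gamma(f),\phi_\gamma(g)]=\frac{i}{2\pi}\int f\,\dot g\,d\tau . \tag{6}$$

Choose a real test function $\zeta$ supported in a small ball in $U$ which misses $\gamma$, and on which each of $\tau_\pm$ exists either everywhere or nowhere. Define

$$K(E)=\int\zeta\,\psi[e^{iE\tau}]\,d^4x,\qquad D=\|\phi(\zeta)\Psi\| . \tag{7}$$

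Then $D$ is finite. The times $\tau_\pm$ are bounded on the support of $\zeta$, so $K$ is continuous, and $K(0)=\int\zeta\,\psi[1]\,d^4x$.

For $\eta\ge0$, let $\Sigma_\eta$ be the set of gaps at which $\mathcal F(E)\le\eta$. It is measurable because $\mathcal F_T(E)$ is continuous in $T$ and $E$. Take a bounded measurable function $h$ vanishing outside $\Sigma_\eta\cap[E_0,E_1]$, where $0<E_0<E_1<\infty$, and put

$$f(\tau)=\int h(E)\,e^{iE\tau}dE,\qquad f_T=\chi_Tf .$$

Suppose first that $\sup_{T'\ge T}\mathcal F_{T'}(E)$ converges uniformly on the set where $h\ne0$. The triangle inequality and (1) then give

$$\limsup_{T\to\infty}\|\phi_\gamma(f_T)\Psi\|\le\sqrt\eta\int|h|\,dE . \tag{8}$$

By (6),

$$\|\phi_\gamma(\bar f_T)\Psi\|^2-\|\phi_\gamma(f_T)\Psi\|^2=\frac i{2\pi}\int f_T\,\dot{\bar f}_T\,d\tau\;\longrightarrow\;\int E\,|h|^2dE , \tag{9}$$

since $f_T\to f$ and $\dot f_T\to\dot f$ in $L^2$. The Schwarz inequality gives

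$$\big|\langle[\phi(\zeta),\phi_\gamma(f_T)]\rangle\big|\le D\,\big(\|\phi_\gamma(f_T)\Psi\|+\|\phi_\gamma(\bar f_T)\Psi\|\big),$$

and by (3) the left side tends to $|\int hK\,dE|$. Combining these facts,

$$\left|\int hK\,dE\right|\le D\left[\,2\sqrt\eta\int|h|\,dE+\Big(\int E\,|h|^2dE\Big)^{1/2}\right]. \tag{10}$$

By Egorov's theorem, the assumed uniformity can be arranged by setting $h=0$ on a set of arbitrarily small measure. Hence (10) holds without that assumption.

For $\eta=0$ we may take $h=\bar K/E$ on $\Sigma_0\cap[E_0,E_1]$ and then remove the cutoffs. This yields

$$\langle\phi(\zeta)^2\rangle\;\ge\;\int_{\Sigma_0}|K(E)|^2\,\frac{dE}E . \tag{11}$$

Silence on a set of gaps thus requires field fluctuations away from the detector, and the requirement diverges logarithmically at small gaps if $K(0)\ne0$. The mechanism resembles the infrared arguments that forbid symmetry breaking in low dimensions [12].

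We can say more. Call $\int_{\Sigma\cap(0,1)}dE/E$ the *logarithmic measure* of a set $\Sigma$, and suppose that it is infinite for $\Sigma_\eta$. On $\Sigma_\eta\cap[E_0,E_1]$ take $h=1/(\Lambda E)$, where $\Lambda$ is the integral of $dE/E$ over that set. Then $\int h\,dE=1$ and $\int Eh^2dE=1/\Lambda$. Letting $E_0\to0$ and then $E_1\to0$ in (10), we find

$$|K(0)|\le2D\sqrt\eta . \tag{12}$$

If $K(0)\neq0$ for some $\zeta$, then (12) fails for small $\eta>0$, and $\Sigma_\eta$ must have finite logarithmic measure.

It remains to ask when $K(0)$ vanishes for every $\zeta$. This requires $\psi[1]=0$ near the worldline, so by (5) $\ddot u$ must be parallel to $u$. Differentiating $u\cdot\dot u=0$ then gives $\ddot u=\kappa^2u$ with $\kappa^2=-\dot u\cdot\dot u$. Moreover $\kappa$ is constant, because $\dot u\cdot\ddot u=0$. The worldline is therefore straight, or else in suitable inertial coordinates it is the hyperbola $z^2-t^2=\kappa^{-2}$, $z>0$, in the $(t,z)$ plane.

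For the hyperbola, the retarded intersection exists exactly when $t>-z$, and the advanced one exactly when $t<z$. Only one term of (3) is present in the future wedge $t>|z|$ and in the past wedge $t<-|z|$. So $\psi[1]\ne0$ in both wedges, and $U$ must avoid them. We have proved the following.

**Result 1.** *Let a state be admissible on an open region $U$ containing $\gamma$. Suppose that neither of the following holds:*

*(a) $\gamma$ is inertial;*

*(b) $\gamma$ is uniformly accelerated, and $U$ misses its future and past wedges.*

*Then there is an $\eta>0$ such that $\mathcal F(E)>\eta$ for all $0<E<1$ outside a set of finite logarithmic measure. Consequently a state that silences the detector at every gap exists only in cases (a) and (b). In those cases the Minkowski and Fulling vacua, respectively, are such states.*

Now consider any family of detectors, all silent at every gap, in a state admissible on a connected open region $U$ containing them. Suppose that one of them is accelerated. Being open and missing its future and past wedges, $U$ also misses their boundaries. Being connected, $U$ lies in that detector's Rindler wedge $z>|t|$.

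No complete inertial worldline fits inside a wedge, so every member of the family is hyperbolic and lies in the wedge of every other member. The wedge of a hyperbola is the intersection of its chronological past and future. Hence any two of these wedges contain each other, and all of them coincide. A hyperbola is an orbit of the boost that preserves its wedge, so the classification is complete.

**Result 2.** *A family of detectors in a connected open region $U$ can be silenced at all gaps by a state admissible on $U$ if and only if either all the detectors are inertial, or all follow orbits of a single boost and $U$ lies in their Rindler wedge.*

In particular, no rotating family of accelerated detectors has a vacuum, not even one defined only inside the light cylinder.

## 3. A SINGLE ROTATING DETECTOR

Result 1 leaves room for silence on a set of gaps of finite logarithmic measure. Suitable states are known to be able to reduce a detector's response [13]. We now show that for circular motion the suppression can be complete on any open set of gaps that Result 1 allows.

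Let the orbit be $r=r_0$, $z=0$, $\theta=\Omega t$, with speed $v=r_0\Omega\in(0,1)$ and $\alpha=dt/d\tau$. Let $G_0^+$ be the Minkowski Wightman function. Its expansion in cylindrical modes [6] gives, for all real $E$,

$$P_E(x)\equiv\int e^{iE\tau}G_0^+(x,\gamma(\tau))\,d\tau=\frac1{4\pi\alpha}\sum_{\omega_m>0}e^{im\theta-i\omega_mt}\int_{-\omega_m}^{\omega_m}dk\,e^{ikz}J_m(qr)J_m(qr_0), \tag{13}$$

where $\omega_m=m\Omega-E/\alpha$ and $q=\sqrt{\omega_m^2-k^2}$. On the orbit, $P_E=e^{iE\tau}R(E)$, where $R(E)$ is the usual vacuum rate. It is strictly positive by (13), and (6) gives

$$R(-E)-R(E)=\frac E{2\pi}. \tag{14}$$

We need two bounds on $P_E$. Kapteyn's inequality [14] implies that for each $v'<1$ there is a $c>0$ with $|J_m(s)|\le e^{-cm}$ for $0\le s\le v'm$. Also, every $n$th Cartesian derivative of $J_m(qr)e^{im\theta+ikz-i\omega_mt}$ is bounded by $\omega_m^n$, since this function is an average of plane waves with coefficients of modulus one.

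For $E>0$, only $m>E/\alpha\Omega$ occur in (13), and $qr_0\le vm$. Thus $P_E$ and each of its derivatives decay exponentially in $E$, uniformly in $x$. For $E<0$ we have $qr_0\le\frac12(1+v)m$ once $m$ exceeds a constant multiple of $|E|$. Thus $P_E$ and each of its derivatives are bounded by a polynomial in $|E|$, again uniformly in $x$.

For $E>0$, separate the annihilation and creation parts of the field along the orbit by writing

$$\int e^{iE\tau}\phi(\gamma(\tau))\,d\tau=\sqrt{2\pi R(-E)}\;A_E+\sqrt{2\pi R(E)}\;B_E^\dagger . \tag{15}$$

The operators $A_E$ and $B_E$ are built from the modes with $\alpha(\omega-m\Omega)=E$ and $-E$ respectively. They are therefore independent, delta-normalized annihilation operators. Their mode functions are

$$[\phi(x),A_E^\dagger]=\frac{P_{-E}(x)}{\sqrt{2\pi R(-E)}},\qquad[\phi(x),B_E^\dagger]=\frac{P_E(x)}{\sqrt{2\pi R(E)}} .$$

Let $\Sigma$ be an open set of positive gaps. For $E\in\Sigma$, apply to the vacuum the two-mode squeezing that makes (15) annihilate the state, and leave all other modes alone. The squeezing parameter $\lambda$ satisfies $\tanh^2\lambda=R(E)/R(-E)$, which is less than 1. Suppressing delta functions and using (14),

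$$\langle A^\dagger A\rangle=\langle B^\dagger B\rangle=\sinh^2\lambda=\frac{2\pi R(E)}E,\qquad\langle AB\rangle=-\sinh\lambda\cosh\lambda=-\frac{2\pi\sqrt{R(E)R(-E)}}E .$$

The Wightman function of the squeezed state is then given by

$$\begin{aligned}G^+-G_0^+=2\,{\rm Re}\int_\Sigma\frac{dE}E\Big[&\frac{R(E)}{R(-E)}P_{-E}(x)\overline{P_{-E}(x')}+P_E(x)\overline{P_E(x')}\\&-P_E(x)P_{-E}(x')-P_{-E}(x)P_E(x')\Big].\end{aligned} \tag{16}$$

The bracket and each of its derivatives are bounded near $E=0$ and decay exponentially at large $E$. If $\Sigma$ has finite logarithmic measure, (16) therefore converges to a smooth function. The new $G^+$ is positive and has the correct commutator, because it arises from a Bogolubov transformation. It thus defines a Gaussian Hadamard state on all of Minkowski space.

On the orbit, (14) reduces (16) to

$$G^+-G_0^+=-\frac1\pi\int_\Sigma R(E)\cos E(\tau-\tau')\,dE .$$

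This cancels the vacuum spectrum exactly on $\Sigma$, so by (2) the detector is silent there. Together with Result 1, this gives an exact criterion.

**Result 3.** *A detector in uniform circular motion can be silenced on an open set of gaps $\Sigma$ by an admissible state if and only if $\Sigma$ has finite logarithmic measure. The state may then be chosen to be Hadamard.*

For example, all gaps above any given $E_0>0$ can be silenced at once.

At small gaps, neighbouring detectors cannot share this cancellation, even in the weaker sense that both rates vanish. Let $\gamma_1$ and $\gamma_2$ differ by a fixed phase along the same circle, and put $X^{(j)}=\phi_{\gamma_j}(\chi_Te^{iE\tau})$. Let $c(E)$ be the field $\psi[e^{iE\tau}]$ of $\gamma_1$, evaluated at $\gamma_2(0)$. By helical symmetry, $\rho_\pm$ and the delays to $\tau_\pm$ are constant along $\gamma_2$. Equations (3) and (6) then give

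$$[X^{(j)\dagger},X^{(j)}]=-\frac{ET}{2\pi},\qquad[X^{(2)\dagger},X^{(1)}]=-iT\,c(E)+o(T).$$

For $X=X^{(1)}+e^{i\vartheta}X^{(2)}$ we have

$$2\big(\mathcal F_T^{(1)}+\mathcal F_T^{(2)}\big)\ge\langle X^\dagger X\rangle\ge[X^\dagger,X].$$

Optimizing over $\vartheta$, we find that in every admissible state

$$\liminf_{T\to\infty}\frac{\mathcal F_T^{(1)}(E)+\mathcal F_T^{(2)}(E)}T\ge|c(E)|-\frac E{2\pi}. \tag{17}$$

For circular motion $\ddot u$ is a nonzero multiple of $\partial_\theta$. By (5), $c(0)\ne0$ whenever the phase difference is small and nonzero. The bound (17) is then positive at all sufficiently small gaps.

## 4. RINGS OF ROTATING DETECTORS

For a complete ring of detectors we can obtain a sharp bound at every gap. The argument works in any static axisymmetric spacetime

$$ds^2=N^2dt^2-r^2d\theta^2-d\ell^2 . \tag{18}$$

Here $N$ and $r$ are smooth positive functions on a connected surface $Y$ with metric $d\ell^2$, the axis being omitted. We allow a smooth curvature coupling term $V\ge0$ on $Y$, and impose Dirichlet conditions on any walls. We assume that the static ground state exists, is admissible, and has no zero modes.

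On the circle over a point $y\in Y$, the ground state Wightman function has the form

$$G_0^+=\sum_m\int_{\omega>0}\nu_m(d\omega)\,e^{im(\theta-\theta')-i\omega(t-t')}, \tag{19}$$

where the $\nu_m$ are positive measures of polynomial growth.

A *ring* consists of the timelike worldlines $\theta=\Omega t+\beta$ on this circle, for $0\le\beta<2\pi$. Again let $\alpha=dt/d\tau$. In the ground state each detector has the rate measure $\mu=\sum_m\mu_m$, where $\mu_m$ is the image of $2\pi\nu_m$ under

$$\omega\mapsto E=\alpha(m\Omega-\omega).$$

Note that $\mu_m$ is carried by the half-line $E<\alpha m\Omega$.

Now take any admissible state. Let $X(\beta)$ be the operator in (1) for the detector with phase $\beta$. We include in admissibility the continuity of $X(\beta)\Psi$ and $X(\beta)^\dagger\Psi$ in $\beta$, which holds for Hadamard states. Define $X_m=\frac1{2\pi}\int e^{im\beta}X(\beta)\,d\beta$. By Parseval's identity, the mean response of the ring is

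$$\overline{\mathcal F}_T(E)\equiv\frac1{2\pi}\int\|X(\beta)\Psi\|^2d\beta=\sum_m\|X_m\Psi\|^2 . \tag{20}$$

As in the derivation of quantum energy inequalities [10], we bound each term by a state-independent quantity. Each is non-negative, and also satisfies

$$\|X_m\Psi\|^2\ge[X_m^\dagger,X_m]=p_m^+-p_m^- . \tag{21}$$

The commutator is a number, so it may be evaluated in the ground state. From (19),

$$p_m^\pm(E,T)=\int\nu_{\pm m}(d\omega)\,\big|\hat\chi_T(E-\alpha m\Omega\pm\alpha\omega)\big|^2 . \tag{22}$$

By (2), $p_m^+/T$ tends weakly to $\mu_m$. On the half-line $E<\alpha m\Omega$, the argument of $\hat\chi_T$ in $p_m^-$ stays away from zero for all $\omega>0$. Hence $p_m^-\to0$, uniformly on compact subsets of that half-line. So on the very range of gaps where sector $m$ excites the detectors in the ground state, the subtracted term in (21) disappears.

Let $\mathcal B$ be a bounded open band of positive gaps. For finitely many $m$, choose continuous functions $0\le g_m\le1$ with compact support in $\mathcal B\cap\{E<\alpha m\Omega\}$. Then (20) and (21) give

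$$\frac1T\int_{\mathcal B}\overline{\mathcal F}_T\,dE\;\ge\;\sum_m\frac1T\int g_m\,(p_m^+-p_m^-)\,dE\;\longrightarrow\;\sum_m\int g_m\,d\mu_m .$$

The supremum of the last expression over all such choices is $\mu(\mathcal B)$.

In Minkowski space no band is needed. There $\mu_m$ has a continuous density, namely the $m$th term of (13) evaluated at $\gamma(0)$, so $p_m^+/T$ converges at each gap. Summing (21) over the sectors with $\alpha m\Omega>E$ gives a bound at fixed $E$.

**Result 4.** *No admissible state gives a ring a lower mean excitation rate than the ground state does:*

$$\liminf_{T\to\infty}\frac1T\int_{\mathcal B}\overline{\mathcal F}_T(E)\,dE\;\ge\;\mu(\mathcal B). \tag{23}$$

*In Minkowski space, for every rotating ring and every $E>0$,*

$$\liminf_{T\to\infty}\frac{\overline{\mathcal F}_T(E)}T\;\ge\;R(E)>0, \tag{24}$$

*with equality in the Minkowski vacuum.*

Each ring is treated separately, so (24) applies to any differential rotation law $\Omega(r,z)$. It answers the question of [5] in terms of the rate used there, and at every gap. Among all admissible states, none comes closer to a rotating vacuum than the ordinary vacuum.

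## 5. BOUNDED DOMAINS & COMPACT SPACES

For the ground state, the result of [5] was extended by Nicolaevici [15], who proved the absence of response for a class of bounded static axisymmetric regions. Sonego and Westman [16] gave a spectral criterion in spherical symmetry, and Mosna and Pitelli [17] recently found the sharp threshold in the Melvin universe. We now find the threshold for every metric (18), and use Result 4 to extend it to all states.

The modes $w(y)e^{im\theta-i\omega t}$ satisfy $L_mw=\omega^2w$. Here $L_m$ is the Friedrichs operator on $L^2(Y,N^{-1}r\,dA)$ defined by

$$\langle w,L_mw\rangle=\int_YNr\left[\,|\nabla w|^2+\Big(V+\frac{m^2}{r^2}\Big)|w|^2\right]dA . \tag{25}$$

As quadratic forms, $L_m=L_0+m^2N^2/r^2$, with $L_0\ge0$. Define

$$\Omega_c=\inf_Y\frac Nr . \tag{26}$$

This is the largest angular velocity for which $\partial_t+\Omega\,\partial_\theta$ is nowhere spacelike.

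From (25), $\omega\ge|m|\,\Omega_c$. If $|\Omega|\le\Omega_c$, then $\mu$ has no weight at positive gaps, and the ring is silent in the ground state.

Suppose instead that $\Omega>\Omega_c$; negative $\Omega$ is treated by reversing $\theta$. Choose $\Omega'$ between $\Omega_c$ and $\Omega$, and a normalized smooth function $w\ge0$ with compact support in the region $N/r<\Omega'$. Then

$$\langle w,L_mw\rangle\le m^2\Omega'^2+C,$$

with $C$ independent of $m$.

We must check that frequencies this low are present at the position $y$ of the ring, which may be far from the support of $w$. Since $Y$ is connected, the heat kernel of $L_m$ is continuous and strictly positive. Hence $w\le C_m\,e^{-L_m}(y,\cdot)$ for some constant $C_m$. Jensen's inequality and the positivity of the kernel give, for $s>0$,

$$e^{-s\langle w,L_mw\rangle}\le\langle w,e^{-sL_m}w\rangle\le C_m^2\,e^{-(s+2)L_m}(y,y)=4\pi C_m^2\int\omega\,e^{-(s+2)\omega^2}\nu_m(d\omega). \tag{27}$$

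Letting $s\to\infty$, we see that the support of $\nu_m$ contains a frequency no greater than $\sqrt{m^2\Omega'^2+C}$. The support of $\mu$ therefore contains a gap at least as large as

$$\alpha\Big(m\Omega-\sqrt{m^2\Omega'^2+C}\,\Big),$$

which tends to infinity with $m$. By (23), the ring responds in any band around such a gap, whatever the state.

**Result 5.** *Consider any family of rings in the spacetime (18), with arbitrary angular velocities $\Omega(y)$. There is an admissible state in which every ring has zero mean rate in every band of positive gaps if and only if*

$$|\Omega(y)|\le\Omega_c\quad\text{for every ring.} \tag{28}$$

*If (28) holds, the ground state silences all the detectors. A ring that violates (28) has a positive mean rate, in every admissible state, in bands of arbitrarily large gaps.*

In a reflecting cylinder of radius $a$ we have $N=1$ and $r<a$, so $\Omega_c=1/a$. Thus the threshold of [5] is exact, and no change of state or of rotation law improves it. In unbounded space $\Omega_c=0$, and in the Melvin universe (26) is the value found in [17].

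For $S^2\times\mathbb R^2$ and the Einstein universe, both of radius $a$, we take positive curvature coupling so that the ground state exists. Again $N=1$ and $\sup r=a$, so the threshold is exactly $a|\Omega|=1$.

The larger values $\sqrt2$, $\sqrt{7/3}$, $\sqrt3$ and $2$ quoted in [5] are the thresholds of the $m=1$ modes, whereas the first modes to be excited have large $m$. This accounts for the factor of 2 by which the two calculations of [5] for the Einstein universe disagree. The correct value for that ground state was obtained in [16].

## 6. PHYSICAL INTERPRETATION & OPEN QUESTIONS

Our main conclusion is that the two familiar examples are the only ones. In Minkowski space, inertial observers have a vacuum, and Rindler observers have one within their wedge. No other motion does. In particular, the function obtained in [5] by keeping only the modes with $\omega-m\Omega>0$ cannot be the Wightman function of an admissible state in any representation.

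Why should radiation reaction decide the matter? A detector with a very small gap couples to the field much as a constant scalar charge does. Silence at all small gaps would make the field integrated along the worldline sharply defined, by (8) and (9). But this integral generates a displacement of the field by $\psi[1]$, the radiation field of the charge. By the uncertainty principle, the field must then fluctuate without bound wherever $\psi[1]\neq0$. Uniform acceleration escapes only because that field lies entirely beyond the horizons.

The difference between one detector and a ring also has a simple explanation. A single detector can be excited by absorbing a quantum with $\omega>m\Omega$ or by emitting one with $\omega<m\Omega$. In a squeezed state the two amplitudes can cancel, as in (15). At a given gap these processes involve different values of $m$, so their relative phase varies around a ring and the interference averages away. What remains includes spontaneous emission, which other states can only enhance. The ring is in this respect like a phase-insensitive amplifier, whose noise cannot be removed by preparing its input [18].

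Our results concern pointlike detectors at leading order in the coupling. Results 1 and 2 cover arbitrary motion, but they refer to the total excitation probability and rely on small gaps. Result 3 shows that for a single detector the reliance on small gaps is unavoidable. Results 4 and 5 refer to rates and need no small gaps, but they assume circular orbits. We do not know whether the classification of Result 2 persists for a space-filling family in arbitrary motion which is required to be silent only above some fixed gap.

Two extensions also remain open. For a massive field, the commutator (6) acquires a tail which depends on the history of the motion, and the argument of Section 2 no longer applies as it stands. Around a rotating star with an ergoregion, the positivity of $\omega$ used in (22) fails, and it would be interesting to know what then replaces the ground state in (23).
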